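# Extensive hyperchaos in a nonreciprocal chain of Duffing oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Zhao, Li and Uchida indicate that a chain of unidirectionally coupled Duffing rings becomes hyperchaotic as rings are added, while its amplitudes saturate. We prove that this chain supports *extensive* chaos. Let it have $N$ units of $n\ge3$ oscillators, with well stiffness $\kappa$, damping $\gamma$ and coupling $C$. Whenever $\gamma\sqrt\kappa\ll C\ll\kappa$, with thresholds independent of $N$, the topological entropy is bounded above and below by positive multiples of $N$ for all $N\ge2$. The lower bound comes from an invariant set on which the first unit is periodic and at least $n(N-1)$ Lyapunov exponents exceed or equal $\sqrt\kappa/2$. The coupling scale $\gamma\sqrt\kappa$ has the right order: well below it, every weakly damped chain comes to rest. Saturation is proved for all parameters, with an explicit bound independent of $N$.

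## I. Introduction

Interactions that violate action and reaction can feed energy into a damped medium. They produce time-dependent phases [1] and one-way growth of mechanical waves [2], which is related to the non-Hermitian skin effect [3]. In a linear chain this growth has no limit. In a nonlinear chain, one may ask what limits it and what motion takes its place.

Duffing oscillators are a standard setting for these questions. Unidirectional rings pass from rotating waves to hyperchaos, as shown by numerical computation and amplitude equations [4,5]. Periodic and quasiperiodic waves in rings with odd elasticity have recently been analyzed as well [6]. Zhao, Li and Uchida [7] joined such rings into a chain. They found numerically that added units promote chaos and hyperchaos, and that amplitudes saturate in a chain of twenty units. Their analytical results concern reciprocal units, which have only fixed points as attractors. We know of no proof of chaos for this chain, or of a law for its growth with $N$.

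Chaos proportional to system size has been proved in other models, including coupled chaotic maps [8] and soliton lattices in dissipative partial differential equations [9,10]. Those constructions weakly couple cells that are already chaotic. Here an uncoupled oscillator simply comes to rest, so each unit must generate chaos and also power all the units after it.

In this work, we construct such motions at every chain length. The first unit acts as a clock. Every later oscillator emits a train of homoclinic pulses whose signs carry the entropy. We use the Melnikov and Lyapunov–Schmidt methods [11–13]. The obstacle in a long chain is that timing delays accumulate until pulses collide. We spend some of the sign choices on cancelling this drift. This adapts an idea of Turaev and Zelik [10], who selected orbits to arrest the random walk of solitons.

## II. Model

The chain of Ref. [7] is

$$
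\ddot x_{J,j}+\gamma\dot x_{J,j}-\kappa x_{J,j}+kx_{J,j}^3=C(x_{J,j-1}-x_{J,j})+\delta_{j1}C'(x_{J,n}-x_{J,1}), \tag{1}
$$

where $1\le J\le N$, $1\le j\le n$ and $x_{J,0}=x_{J-1,n}$. The term with $C$ is absent for $J=j=1$. All parameters are positive.

We measure displacement in units of $\sqrt{\kappa/k}$ and time in units of $1/\sqrt\kappa$, and put

$$
c=C/\kappa,\qquad g=\gamma/\sqrt\kappa,\qquad \beta=g/c,\qquad \rho=C'/C .
$$

A unit with input $x_0$ then obeys

$$
\mathcal E_j:=x_j''-x_j+x_j^3-cF_j=0,\qquad F_j=\sum_{l=0}^n a_{jl}(x_l-x_j)-\beta x_j'. \tag{2}
$$

The nonzero weights are $a_{j,j-1}=1$ and $a_{1n}=\rho$, except that $a_{10}=0$ in the first unit.

All proofs use these units. We write $\|\cdot\|$ for the supremum norm and $\langle f,h\rangle=\int_{\mathbb R}fh\,dt$. The constants $K$, and those implied by $O(\cdot)$, depend only on $n$ and $\rho$.

## III. Results

**Theorem.** Fix $n\ge2$ and $\rho>0$. There is $\delta=\delta(n,\rho)>0$ such that the following statements hold for Eq. (1) and every $N$.

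**(a) Saturation.** For all parameters, every solution eventually satisfies

$$
|x_{J,j}|\le\sqrt{\frac{3\kappa}{k}}\,A,\qquad |\dot x_{J,j}|\le\frac{2\kappa}{\sqrt k}A^2,\qquad A=\max\Big\{\sqrt{1+\frac{\gamma^2}{\kappa}},\ \frac{20(C+C')}{\gamma\sqrt\kappa}\Big\}.
$$

The topological entropy $h_N$ of the global attractor is at most $h_+N$, where $h_+$ does not depend on $N$.

**(b) Relaxation.** Suppose that $n=2$, or that $\gamma\le\sqrt\kappa$ and $C\le\delta\gamma\sqrt\kappa$. Then every solution converges to a fixed point, and $h_N=0$.

**(c) Extensive hyperchaos.** Suppose that $n\ge3$ and $\gamma\sqrt\kappa/\delta\le C\le\delta\kappa$. Then there is a compact invariant set $\Lambda_N$, on which the first unit follows a single periodic orbit, such that

$$
h_N\ge h_{\rm top}(\Lambda_N)\ge\frac{\sqrt\kappa\,\ln2}{9\ln(\sqrt\kappa/\gamma)}\,(n-2)(N-1). \tag{3}
$$

Every ergodic invariant measure on $\Lambda_N$ has at least $n(N-1)$ Lyapunov exponents $\ge\sqrt\kappa/2$.

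By the variational principle, the measures in (c) include ones with entropy arbitrarily close to $h_{\rm top}(\Lambda_N)$.

Parts (a) and (b) are proved in Appendix A. The rest of this section proves (c), whose hypothesis reads $0<c,\beta\le\delta$. We decrease $\delta$ finitely many times, never in a way that depends on $N$.

### A. Dynamics of a single unit

The equation $x''=x-x^3$ has the homoclinic solution $q(t)=\sqrt2\,\mathrm{sech}\,t$, with $\int q'^2=4/3$. For each $T>\pi\sqrt2$ it also has a positive solution $\varphi_T$ and a sign-changing solution $\psi_T$ of minimal period $T$, both with a maximum at $t=0$ [11]. They are even and strictly decreasing on $(0,T/2)$, and $\psi_T(t+T/2)=-\psi_T(t)$.

These solutions are rescaled Jacobi functions dn and cn. Their periods are $2\mathsf K(\nu)\sqrt{2-\nu}$ and $4\mathsf K(\nu)\sqrt{2\nu-1}$, which have positive derivatives in the elliptic parameter $\nu$. Hence the only $T$-periodic solutions of the two variational equations are multiples of $\varphi_T'$ and $\psi_T'$, respectively.

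**Lemma 1.** There are $T_2>T_1>\pi\sqrt2$ and $R_0$ such that, for all small $c,\beta>0$, the first unit has a solution of some period $T\in[T_1,T_2]$ with

$$
x_n=\psi_T+w,\qquad \|w\|+\|w'\|\le R_0c,\qquad |w(t)-w(-t)|\le R_0c\beta .
$$

*Proof.* Take

$$
X_1=\varphi_T(\cdot+T/2),\qquad X_2=\varphi_T,\qquad X_3=\dots=X_n=\psi_T,
$$

and read indices cyclically. Let $\rho_1=\rho$ and $\rho_j=1$ otherwise. With integrals over one period, define

$$
M_j=\rho_j\int X_{j-1}'X_j',\qquad \tau_j=\frac1{M_j}\int X_j'^2,\qquad D(T)=\sum_{j=1}^n\tau_j .
$$

Monotonicity on half periods gives $M_1,M_2<0$ and $M_j>0$ for $j\ge3$. Also $\tau_j=1$ for $j\ge4$.

As $T\downarrow\pi\sqrt2$, we have $\varphi_T=1+a\cos(2\pi t/T)+O(a^2)$ in $C^1$, with $a\downarrow0$. The integral $\int\varphi_T'\psi_T'$ is then of exact order $a$. Thus $\tau_1\to0$, $\tau_2\to-1$ and $\tau_3\to+\infty$.

As $T\to\infty$, $\varphi_T$ approaches one copy of $q$ per period, and $\psi_T$ approaches two copies of opposite sign. So $\int\varphi_T'^2$ and $\int\varphi_T'\psi_T'$ tend to $4/3$, while $\int\psi_T'^2\to8/3$ and $M_2\to0^-$. Thus $\tau_1\to-1/\rho$, $\tau_2\to-\infty$ and $\tau_3\to2$. We can therefore fix $T_1<T_2$ with $D(T_1)>0>D(T_2)$.

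Write $x_j=X_j(t-\theta_j)+w_j$, with $w_j$ periodic and orthogonal to $X_j'(t-\theta_j)$. For small $c,\beta,\theta$, the implicit function theorem gives unique small $w_j$ and $\lambda_j$ such that $\mathcal E_j=\lambda_jX_j'(t-\theta_j)$. After rescaling the period to one, they depend smoothly on $(c,\beta,\theta,T)$. They vanish at $c=0$, so $w_j/c$ and $\Phi_j=-c^{-1}\lambda_j\int X_j'^2$ are also smooth. At $c=0$,

$$
\Phi_j=\rho_j\int X_{j-1}(t-\theta_{j-1})X_j'(t-\theta_j)\,dt-\beta\int X_j'^2 .
$$

Time reversal sends $(\beta,\theta,w(t),\lambda)$ to $(-\beta,-\theta,w(-t),-\lambda)$. By uniqueness, at $\beta=0$, $\theta=0$ we have $\Phi=0$ and $w$ is even, for every small $c$.

Now set $\theta=\beta s$ with $s_n=0$. Then $\Phi_j/\beta$ is smooth, and at $c=\beta=0$ it equals $M_j(s_j-s_{j-1}-\tau_j)$. The implicit function theorem solves the first $n-1$ equations for $s_1,\dots,s_{n-1}$, uniformly on $[T_1,T_2]$. The remaining function $\Phi_n/\beta$ tends to $-M_nD(T)$ as $c,\beta\to0$. It therefore vanishes at some $T\in[T_1,T_2]$.

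Finally, $w_n/c$ is smooth and is even at $\beta=0$, which gives both estimates. ∎

### B. Transmission of pulse trains through a unit

Let $\ell$ be the least number $\ge2\ln(1/g)$ for which $L=4\ell$ is a multiple of $T$. For small $\delta$,

$$
e^{-\ell/2}\le g,\qquad L\le9\ln(1/g). \tag{4}
$$

Fix a smooth $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $p(t)=\chi(|t|-\ell)q(t)$. A *pulse train* is a function

$$
Q(t)=\sum_{m\in\mathbb Z}\sigma_m\,p(t-mL-\beta s_m),\qquad\sigma_m=\pm1 .
$$

The shifts $s_m$ will be uniformly bounded, so different pulses have disjoint supports. We measure asymmetry about the times $mL$ by

$$
[w]=\sup_{m,t}e^{-|t|/2}\,|w(mL+t)-w(mL-t)| .
$$

For an integer $P\ge1$, let $\mathcal W$ be the set of $PL$-periodic $C^1$ functions with

$$
\|w\|+\|w'\|\le Rc,\qquad [w]\le R'c\beta .
$$

The constants $R,R'\ge R_0$ are fixed in Appendix C and depend only on $n,\rho$.

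A driven unit will receive an input $Q_0+w_0$ of one of two kinds:

* $Q_0$ is a pulse train. We then set $\mu=1$.
* $Q_0=\psi_T$. We then set $\sigma_{0,m}=1$, $s_{0,m}=0$ and $\mu=\frac34\langle\psi_T',q'\rangle$.

In the second case $\mu=-\frac34\langle\psi_T'',q\rangle>0$. Indeed, the nonzero Fourier cosine coefficients of cn are positive [14], and $\int q\cos\Omega t\,dt=\sqrt2\pi\,\mathrm{sech}(\pi\Omega/2)>0$. Since $T\in[T_1,T_2]$, all values of $\mu$ lie in a fixed interval $[\mu_-,\mu_+]\subset(0,\infty)$ containing $1$.

Suppose the $m$th pulses of the unit have signs $\sigma_1,\dots,\sigma_n$. We suppress the index $m$ when possible. Define

$$
\varepsilon_j=\sigma_j\sigma_{j-1},\qquad \Pi=\varepsilon_2\cdots\varepsilon_n,\qquad \Delta=\varepsilon_2+\dots+\varepsilon_n,
$$

and a matrix $B$ by

$$
(Bb)_1=\mu\varepsilon_1b_1+\rho\Pi(b_1-b_n),\qquad (Bb)_j=\varepsilon_j(b_j-b_{j-1})\quad(j\ge2). \tag{5}
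$$

If $Bb=0$, all the $b_j$ are equal and then $b_1=0$. So $B^{-1}$ exists and is uniformly bounded.

The leading-order delays $e=B^{-1}(1,\dots,1)^{\mathsf T}$ balance the work of the coupling against the damping loss of each pulse. The last one is

$$
e_n=\Delta+\frac{\varepsilon_1}{\mu}(1+\rho\Pi\Delta). \tag{6}
$$

Let $E$ bound all $|e_j|$, over all signs and all $\mu\in[\mu_-,\mu_+]$. Put $\eta=1/(2\mu_+)$.

**Lemma 2.** Let the input be $Q_0+w_0$ with $w_0\in\mathcal W$, with signs and shifts $P$-periodic in $m$, and with $|s_{0,m}|\le E+1$. For every $P$-periodic choice of signs $\sigma_{j,m}$, Eq. (2) has a $PL$-periodic solution $x_j=Q_j+w_j$. Here $w_j\in\mathcal W$, and $Q_j$ is a pulse train with the chosen signs and with

$$
|s_{j,m}-s_{0,m}-e_{j,m}|\le\eta .
$$

The required smallness of $\delta$ does not depend on $P$.

The proof is in Appendix C. The input and output errors lie in the same set $\mathcal W$, so these errors do not grow along the chain. Only the shifts can accumulate.

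### C. Extensive chaos in a chain

**Control of the delays.** For each $m$, let $d=1$ if $s_{0,m}\le0$ and $d=-1$ otherwise. Choose any $(\varepsilon_2,\dots,\varepsilon_n)$ with $d\Delta\ge0$. By symmetry there are at least $2^{n-2}$ choices. Then choose $\varepsilon_1$ so that $d\varepsilon_1(1+\rho\Pi\Delta)\ge0$. Since $\Delta$ is an integer, Eq. (6) gives

$$
2\eta\le d\,e_n=|\Delta|+\mu^{-1}|1+\rho\Pi\Delta|\le E .
$$

Lemma 2 now gives $d(s_{n,m}-s_{0,m})\in[\eta,E+\eta]$. Also $d\,s_{0,m}\in[-E-1,0]$. Hence $|s_{n,m}|\le E+1$, and the output is again an admissible input. Starting from Lemma 1, we can apply Lemma 2 to any number of units without decreasing $\delta$.

**Entropy.** For each $P$, this procedure gives at least $2^{(n-2)(N-1)P}$ solutions of period $PL$. We keep one solution for each history of choices.

Two different histories first differ in some unit, which receives the same input in both. So they differ in some sign $\sigma_{j,m}$ with $0\le m<P$. Since $x_j(mL)=\sqrt2\,\sigma_{j,m}+O(c+\beta)$, the two solutions are more than $1$ apart at time $mL$.

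Let $\Lambda_N$ be the closure of the union of all these orbits over all $P$. It is compact and invariant, and the count of separated orbits gives

$$
h_{\rm top}(\Lambda_N)\ge\frac{(n-2)(N-1)\ln2}{L}.
$$

Using Eq. (4) and restoring the time unit proves Eq. (3).

**Lyapunov exponents.** Translation by a multiple of $L$ preserves the form of our solutions. Pass to subsequences along which every sign and shift converges. This shows that, after a time translation, each driven unit on any orbit in $\Lambda_N$ satisfies

$$
x_j=Q_j+w_j,\qquad |s_{j,m}|\le S:=2E+2,\qquad \|w_j\|+\|w_j'\|\le Rc\qquad(0\le j\le n). \tag{7}
$$

**Lemma 3.** Let a driven unit satisfy Eq. (7), and let $y\ne0$ solve its variational equation with the input held fixed. If $y'(L/2)=y(L/2)$, then

$$
\limsup_{t\to\infty}t^{-1}\ln(|y|+|y'|)\ge\tfrac12 .
$$

The proof is in Appendix D.

At time $L/2$, consider the perturbations of the chain that vanish in the first unit and satisfy $y'=y$ in all the others. They form a space of dimension $n(N-1)$. For a nonzero element, the first perturbed unit has an unperturbed input, so Lemma 3 applies to it.

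This space therefore meets the space of vectors with growth rate below $1/2$ only at zero. By the Oseledets theorem, at least $n(N-1)$ exponents are $\ge1/2$. Restoring the time unit completes the proof of (c). ∎

## IV. Discussions

The theorem turns the numerical observation that added units promote chaos into a growth law valid for every length. The amplitudes stay bounded, while the entropy and the number of unstable directions grow in proportion to $N$. On $\Lambda_N$ the first unit is periodic, so all the entropy is created downstream.

Two thresholds follow. The least unit size that permits chaos is three, for every $N\ge2$ and every ratio $C'/C$. At weak damping, the least coupling that permits chaos has exact order $\gamma\sqrt\kappa$, uniformly in $N\ge2$. For the values $\gamma=0.4$ and $\kappa=k/2$ used in Ref. [7], part (c) covers an unbounded region $K\sqrt k\le C\le k/K$ of the $k$–$C$ plane.

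Several questions remain open.

* We have not computed $\delta$, and do not claim that this region meets the window $k,C\le10$ simulated in Ref. [7].
* The set $\Lambda_N$ lies in the global attractor, but we do not claim that it attracts nearby orbits or that the clock orbit is stable. Extensive chaos for typical initial conditions is not proved.
* The decreasing amplitude profile within saturated units, reported in Ref. [7], is not addressed by our bounds.

## Appendix A: Lyapunov functions

**Proof of (a).** Write each oscillator as $x''+gx'+V'(x)=u$, where $V=(x^2-1)^2/4$ and $u$ is the coupling force. With $v=x'$, define

$$
H=V+\tfrac14v^2+\tfrac14(v+gx)^2 .
$$

Then

$$
H'=-\tfrac g2(v^2+x^4-x^2)+u\,(v+\tfrac g2x).
$$

We have $|v+gx/2|\le\sqrt{2H}$ and

$$
v^2+x^4-x^2-H\ge\tfrac34x^4-\tfrac12(1+g^2)x^2-\tfrac14\ge-\tfrac13(1+g^2)^2\ge-\tfrac13A^4 .
$$

Let $H_*$ be the maximum of $H$ over the chain, and suppose $H_*\ge A^4$. Every displacement satisfies $x^2\le1+2\sqrt{H_*}\le3\sqrt{H_*}$, so $|u|\le2\sqrt3(1+\rho)cH_*^{1/4}$. Also $(1+\rho)c\le gA/20$. At any oscillator attaining the maximum,

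$$
H'\le-\tfrac g3H_*+2\sqrt6(1+\rho)c\,H_*^{3/4}\le-\tfrac g{12}H_* .
$$

So every solution enters the set $H_*\le A^4$ and stays there. On this set $|x|\le\sqrt3A$ and $|v|\le2A^2$, which are the stated bounds in scaled units.

On this box the vector field has Lipschitz constant at most $\Gamma=1+g+9A^2+2(1+\rho)c$ in the maximum norm. Entropy is at most the dimension times the logarithm of the Lipschitz constant of the time-one map [15]. Thus we may take $h_+=2n\Gamma\sqrt\kappa$.

**Proof of (b).** We use induction along the chain. Suppose that the input of a unit converges to a constant $x_0$, or that the unit is the first one.

The $\omega$-limit set of a bounded solution of an asymptotically autonomous equation is compact, connected, invariant and chain recurrent for the limiting flow [16]. Suppose that flow has finitely many fixed points and a function that decreases strictly along all other orbits in this set. Then the set is a single fixed point [17, Proposition 6.4]. It remains to find such a function.

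For $n=2$, take

$$
\tfrac12v_1^2+V(x_1)+\tfrac12ca_{10}(x_1-x_0)^2+\rho\big[\tfrac12v_2^2+V(x_2)\big]+\tfrac12\rho c(x_1-x_2)^2 .
$$

Its derivative is $-g(v_1^2+\rho v_2^2)$. There are finitely many fixed points, because eliminating $x_1$ gives an equation of degree nine for $x_2$.

Now let $g\le1$ and $c\le\delta g$. By (a), all displacements eventually lie in $[-3,3]$. Write the limiting system as

$$
v'=-gv+f(x),\qquad f=-\nabla U+c\,b(x),
$$

where $U=\sum_jV(x_j)$ and $b$ is affine with bounded coefficients. For small $c$, $f$ has exactly $3^n$ zeros in $[-3,3]^n$. There is one, $x^\alpha$, near each $\alpha\in\{-1,0,1\}^n$. They are nondegenerate, so the distance from $x$ to the nearest zero is at most $K|f(x)|$.

Let $\zeta$ be a fixed bump function, equal to $1$ near $0$ and supported in $|x|<1/2$. Set

$$
W=U-c\sum_\alpha\zeta(x-\alpha)\,b(x^\alpha)\cdot x .
$$

The field $f+\nabla W$ is $O(c)$ in $C^1$ and vanishes at every $x^\alpha$. Hence $|f+\nabla W|\le Kc|f|$. Adding a cross term as in Ref. [18], we obtain

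$$
\frac{d}{dt}\Big(\tfrac12|v|^2+W-\epsilon g\,v\cdot f\Big)\le-g\Big[(1-K\epsilon)|v|^2+\epsilon|f|^2-(K\delta+\epsilon)|v||f|\Big].
$$

The bracket is positive definite if $\epsilon$ is small and $K\delta\le\epsilon$. This completes the induction. All invariant measures are supported on fixed points, so $h_N=0$. ∎

## Appendix B: A weighted linear estimate

Let $r=p''-p+p^3$. This function is supported in $\ell\le|t|\le\ell+1$, where it and its first two derivatives are $O(e^{-\ell})=O(g^2)$. Define

$$
Q_*=\sum_mp(t-mL),\qquad \mathcal L=\partial_t^2-1+3Q_*^2,\qquad z_m=p'(t-mL).
$$

Then $\mathcal Lz_m=r'(t-mL)$.

A *weight* is a positive function with $\omega(t)\le e^{|t-t'|/2}\omega(t')$ for all $t,t'$. Put $\|y\|_\omega=\sup\omega|y|$ and $\|y\|_{1,\omega}=\|y\|_\omega+\|y'\|_\omega$.

**Lemma 4.** There is $K$ such that the following holds for all large $\ell$ and all weights. If $y$ is $C^1$ and piecewise $C^2$, $\|y\|_\omega<\infty$, and $\mathcal Ly=h+\sum_m\lambda_mz_m$, then

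$$
\|y\|_{1,\omega}\le K\Big(\|h\|_\omega+\sup_m\omega(mL)|\langle y,z_m\rangle|\Big).
$$

*Proof.* Testing the equation against $z_m$ gives

$$
\omega(mL)|\lambda_m|\le K\big(\|h\|_\omega+e^{-\ell/2}\|y\|_\omega\big).
$$

The equation and interpolation on unit intervals then bound $\|y''\|_\omega$ and $\|y'\|_\omega$ by $K(\|y\|_\omega+\|h\|_\omega)$. So it suffices to estimate $\|y\|_\omega$.

If the estimate fails, there is a sequence with $\ell\to\infty$, $\|y\|_\omega=1$, and the bracket on the right tending to zero. Choose $t_*$ with $\omega(t_*)|y(t_*)|\ge1/2$. Along a subsequence, one of two cases occurs.

Suppose $t_*$ stays within a bounded distance of some $mL$. Recenter at $mL$ and multiply $y$ by $\omega(mL)$. A further subsequence converges to a nonzero solution of $y''-y+3q^2y=0$ with $|y|\le e^{|t|/2}$ and $\langle y,q'\rangle=0$. By constancy of the Wronskian, every solution independent of $q'$ grows like $e^{|t|}$. So the limit is a multiple of $q'$ and must vanish, a contradiction.

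Otherwise the distance from $t_*$ to $L\mathbb Z$ tends to infinity. Recentering at $t_*$ gives a nonzero solution of $y''=y$ with $|y|\le e^{|t|/2}$, which is also impossible. ∎

Now restrict to $PL$-periodic functions and $P$-periodic sequences. The map

$$
(y,\lambda)\mapsto\Big(\mathcal Ly-\sum_m\lambda_mz_m,\ (\langle y,z_m\rangle)_m\Big)
$$

from $C^2\times\mathbb R^P$ to $C^0\times\mathbb R^P$ is Fredholm of index zero. Lemma 4 with $\omega=1$ shows that it is injective, so it is invertible. Let $Gh$ be the $y$-component of the preimage of $(h,0)$.

By uniqueness, $G$ commutes with reflection about each $mL$. Applying Lemma 4 with $\omega=1$ and with $\omega=e^{-|t-mL|/2}$ gives, uniformly in $P$,

$$
\|Gh\|+\|(Gh)'\|\le K\|h\|,\qquad [Gh]\le K[h]. \tag{B1}
$$

## Appendix C: Construction of pulse trains

We prove Lemma 2. The unknowns are $w_j\in\mathcal W$ and $P$-periodic numbers $\xi_{j,m}\in[-\eta,\eta]$. Set

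$$
s_{j,m}=s_{0,m}+e_{j,m}+\xi_{j,m},
$$

so that $|s_{j,m}|\le S$. With $x_j=Q_j+w_j$, we have $\mathcal E_j=\mathcal Lw_j-h_j$, where

$$
h_j=cF_j-(Q_j''-Q_j+Q_j^3)-3(Q_j^2-Q_*^2)w_j-3Q_jw_j^2-w_j^3 .
$$

**Size of the corrections.** In this step $K$ is independent of $R,R'$. We use

$$
[f]\le2\|f\|,\qquad [fh]\le\|f\|[h]+\|h\|[f],\qquad \|Q_j^2-Q_*^2\|\le K\beta,\qquad [Q_j]\le K\beta .
$$

For the last bound, evenness of $p$ handles $|t|\le2\ell$, and $e^{-|t|/2}\le g^2$ handles larger $|t|$. Note also that $[\psi_T]=0$. For $Rc\le1$, these bounds give

$$
\|h_j\|\le K\big(c+g^2+Rc\beta+R^2c^2\big),
$$

$$
[h_j]\le K\big(c\beta+g^2+Rc\beta+(R'+R^2+RR')c^2\beta\big).
$$

Thus $\|h_j\|\le Kc$ and $[h_j]\le K(1+R)c\beta$ once $\delta$ is small in terms of $R,R'$. Choose $R$ large, then $R'$ large, then $\delta$ small. By Eq. (B1), $Gh_j\in\mathcal W$. From now on $R,R'$ are fixed.

**Energy balance.** Let $Z_{j,m}=\sigma_{j,m}p'(t-mL-\beta s_{j,m})$. It differs from $\sigma_{j,m}z_m$ by $O(\beta e^{-|t-mL|})$, and $z_m$ is odd about $mL$. Therefore

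$$
|\langle f,Z_{j,m}\rangle|\le K([f]+\beta\|f\|). \tag{C1}
$$

We compute $\langle\mathcal E_j,Z_{j,m}\rangle$. Moving the derivatives of $w_j''$ onto $Z_{j,m}$ defines it for $w_j\in C^1$.

The terms $Q_j''-Q_j+Q_j^3$ and $w_j''-w_j+3Q_j^2w_j$ contribute $O(g^2)$. By Eq. (C1), the term $3Q_jw_j^2+w_j^3$ contributes $O(c^2\beta)$. So do all the terms of $cF_j$ that contain a $w_l$ or $w_j'$.

For the remaining terms, put $\mu_0=\mu$ and $\mu_l=1$ for $l\ge1$. Since $Q_l$ is even about its pulse center, Taylor expansion gives, whenever $a_{jl}\neq0$,

$$
\langle Q_l,Z_j\rangle=\tfrac43\mu_l\sigma_l\sigma_j\,\beta(s_j-s_l)+O(\beta^2).
$$

Also $\langle Q_j,Z_j\rangle=0$ and $\langle Q_j',Z_j\rangle=\frac43+O(g^2)$. Using Eq. (5) and $B_me_m=(1,\dots,1)^{\mathsf T}$, we obtain

$$
\mathcal M_{j,m}:=\langle\mathcal E_j,Z_{j,m}\rangle=-\tfrac43c\beta\big[(B_m\xi_m)_j+O(c+\beta)\big]. \tag{C2}
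$$

**Fixed point.** Consider the map

$$
w_j\mapsto Gh_j,\qquad \xi_m\mapsto\xi_m+\frac{3}{4c\beta}B_m^{-1}\mathcal M_m .
$$

By Eq. (C2), the new $\xi_m$ is $O(c+\beta)$, so its components lie in $[-\eta,\eta]$. The map thus sends the closed, bounded, convex set $\mathcal W^n\times[-\eta,\eta]^{nP}$ into itself. It is continuous in the $C^1$ topology. It is compact, because the functions $Gh_j$ are bounded in $C^2$.

Schauder's theorem gives a fixed point. There $\mathcal E_j=\sum_m\lambda_{j,m}z_m$ and $\langle\mathcal E_j,Z_{j,m}\rangle=0$. The supports for different $m$ are disjoint, and $\langle z_m,Z_{j,m}\rangle=\pm\frac43+O(\beta)\ne0$. Hence all $\lambda_{j,m}$ vanish, and $\mathcal E_j=0$. ∎

## Appendix D: Growth of perturbations

We prove Lemma 3. Let $\mathcal L_j=\partial_t^2-1+3Q_j^2$. With $y_0=0$, the variational operator of the unit is

$$
(\mathcal Jy)_j=\mathcal L_jy_j+(6Q_jw_j+3w_j^2)y_j-c\sum_la_{jl}(y_l-y_j)+c\beta y_j' .
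$$

We first show that, if $\|y\|_{1,\omega}<\infty$ and $f=\mathcal Jy$ vanishes on the supports of all $Z_{j,m}$, then

$$
\|y\|_{1,\omega}\le K\|f\|_\omega. \tag{D1}
$$

Decompose $y_j=\sum_mb_{j,m}Z_{j,m}+\tilde y_j$ with $\langle\tilde y_j,z_m\rangle=0$, and set

$$
\bar b=\sup_{j,m}\omega(mL)|b_{j,m}|,\qquad \bar y=\max_j\|\tilde y_j\|_{1,\omega}.
$$

We have $\|\mathcal L_jZ_{j,m}\|_\omega\le Kg\,\omega(mL)$, and $\mathcal L_j-\mathcal L$ is multiplication by an $O(\beta)$ function. Lemma 4 gives $\bar y\le K(\|f\|_\omega+c\bar b+(c+\beta)\bar y)$. Hence

$$
\bar y\le K(\|f\|_\omega+c\bar b). \tag{D2}
$$

To estimate $\bar b$, fix $m$ and write $Z=Z_{j,m}$. Differentiating the expression for $\mathcal L_jZ$ shows that $\mathcal L_jZ'+6Q_jZ^2$ is $O(g^2)$ and is supported on a set of bounded measure. The equation of motion gives $\mathcal L_jw_j=cF_j+O(c^2)$. Integrating by parts,

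$$
\begin{aligned}
\langle6Q_jw_j,Z^2\rangle&=-c\langle F_j,Z'\rangle+O(c^2)\\
&=\tfrac43c\Big[\sum_la_{jl}(\mu_l\sigma_l\sigma_j-1)+O(c+\beta)\Big].
\end{aligned}
$$

Now test $\mathcal Jy=f$ against $Z$. With $b_0=0$, the leading terms are

$$
\tfrac43c\sum_la_{jl}\big[(\mu_l\sigma_l\sigma_j-1)b_j-(\sigma_l\sigma_jb_l-b_j)\big]=\tfrac43c\,(B_mb_m)_j .
$$

All other terms are at most $Kc\,(\bar y+(c+\beta)\bar b)/\omega(mL)$ in absolute value, and $\langle f_j,Z\rangle=0$. Since $B_m^{-1}$ is bounded, $\bar b\le K\bar y$ for small $\delta$. Together with Eq. (D2), this proves Eq. (D1).

Let $t_0=L/2$. Suppose a solution with $y'(t_0)=y(t_0)$ has growth rate below $1/2$. Keep it for $t\ge t_0$, and replace it for $t<t_0$ by

$$
y(t_0)\,e^{t-t_0}\,\chi(t_0-t-\ell/2).
$$

The resulting function is $C^1$. It has finite norm for the weight $\omega=\min\{1,e^{-(t-t_0)/2}\}$.

Its residual $f$ is supported in $[3\ell/2-1,\,2\ell]$, which meets no pulse. There $x_j=O(c)$, so

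$$
\|f\|_\omega\le K(c+e^{-\ell/2})|y(t_0)|\le Kc\,|y(t_0)| .
$$

Equation (D1) gives $|y(t_0)|\le Kc\,|y(t_0)|$. For small $\delta$ this forces $y(t_0)=y'(t_0)=0$, so the solution is zero. ∎

## References

[1] M. Fruchart, R. Hanai, P. B. Littlewood, and V. Vitelli, Nature **592**, 363 (2021).

[2] M. Brandenbourger, X. Locsin, E. Lerner, and C. Coulais, Nat. Commun. **10**, 4608 (2019).

[3] X. Zhang, T. Zhang, M.-H. Lu, and Y.-F. Chen, Adv. Phys. X **7**, 2109431 (2022).

[4] P. Perlikowski, S. Yanchuk, M. Wolfrum, A. Stefanski, P. Mosiolek, and T. Kapitaniak, Chaos **20**, 013111 (2010).

[5] S. Yanchuk, P. Perlikowski, M. Wolfrum, A. Stefanski, and T. Kapitaniak, arXiv:1011.4786.

[6] A. Giraldo, S. Ruschel, and B. Yousefzadeh, arXiv:2605.18997.

[7] L. Zhao, B. Li, and N. Uchida, *Nonreciprocal amplification toward chaos in a chain of Duffing oscillators*, arXiv:2502.01054.

[8] L. A. Bunimovich and Ya. G. Sinai, Nonlinearity **1**, 491 (1988).

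[9] A. Mielke and S. Zelik, Mem. Amer. Math. Soc. **198**, no. 925 (2009).

[10] D. Turaev and S. Zelik, *Analytical proof of space-time chaos in Ginzburg–Landau equations*, arXiv:1002.3406.

[11] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983), Chap. 4.

[12] K. J. Palmer, J. Differential Equations **55**, 225 (1984).

[13] X.-B. Lin, Proc. Roy. Soc. Edinburgh A **116**, 295 (1990).

[14] *NIST Digital Library of Mathematical Functions*, Sec. 22.11.

[15] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995), Sec. 3.2.

[16] K. Mischaikow, H. Smith, and H. R. Thieme, Trans. Amer. Math. Soc. **347**, 1669 (1995).

[17] M. Benaïm, in *Séminaire de Probabilités XXXIII*, Lecture Notes in Mathematics Vol. 1709 (Springer, 1999), p. 1.

[18] A. Haraux and M. A. Jendoubi, J. Differential Equations **144**, 313 (1998).
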